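\documentclass{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\F}{\mathbb F}
\newcommand{\Dih}{\mathrm D}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSigL}{P\Sigma L}
\DeclareMathOperator{\PSigU}{P\Sigma U}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Finite groups whose 2-maximal subgroups are strictly 2-maximal, and their chief factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
	A maximal subgroup of a maximal subgroup of a finite group is called 2-maximal.
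	It is strictly 2-maximal if it is maximal in each of its maximal overgroups.
	We study the groups in which these two notions coincide. We reduce their description
	to almost simple groups and classify the almost simple groups with this property.
	As an application, we determine the chief factors of such groups, which answers
	Problem~19.54 of the Kourovka Notebook. Every nonabelian chief factor is simple and is
	isomorphic to \( L_2(q) \), to \( U_3(q) \), or to \( L_n(2) \) with \( n \) prime.
	We give necessary and sufficient conditions on \( q \) and \( n \).
\end{abstract}

\section{Introduction}

This article concerns the groups\footnote{All groups are finite. We use the notation of
\cite{Atlas}; in particular, \( \Dih_m \) is the dihedral group of order \( m \).}
in which a subgroup lying two steps below the top of one maximal chain lies two steps below
the top of every maximal chain through it. The solvable groups with this property were
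characterized by H.~Meng and X.~Guo \cite{MG}. We remove the solvability assumption and find
all possible chief factors. The last section contains some comments on earlier work and on the
conditions in our results.

\begin{definition}\label{WSM}
	\normalfont
	A subgroup \( H \) of a group \( G \) is \textit{\( m \)-maximal} if there is a chain
	\( H = G_m < \dots < G_1 < G_0 = G \) in which each term is maximal in the next one.
	A 2-maximal subgroup is \textit{strictly 2-maximal} if it is not \( m \)-maximal for any
	\( m \ge 3 \). We call \( G \) a \textit{WSM-group} if all its 2-maximal subgroups are
	strictly 2-maximal.
\end{definition}

The abbreviation comes from \cite{MG} and refers to the terminology of P.~Flavell \cite{Fl},
in which 2-maximal and strictly 2-maximal subgroups are \textit{weak second maximal} and
\textit{second maximal}, respectively. Let us say that a subgroup \( H \) is \textit{deep}
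in \( G \) if there is a chain of subgroups
\[ H < J < K < G. \]
Then \( G \) is a WSM-group if and only if none of its 2-maximal subgroups is deep.
Quotients of WSM-groups are clearly WSM-groups. Supersolvable groups are WSM-groups, since the
index of a 2-maximal subgroup in such a group is a product of two primes. On the other hand,
the trivial subgroup of \( A_4 \) is both 2-maximal and deep.

Problem~19.54 of the Kourovka Notebook \cite{Kour} asks for the chief factors of WSM-groups.
For solvable groups, the property is governed by the action on the non-Frattini chief
factors \cite{MG}. For arbitrary groups, there are conditions on a maximal subgroup
which make all its maximal subgroups strictly 2-maximal. The strongest of these are due to
T.~Burness and H.~Meng \cite{BM}, who describe a complete classification of WSM-groups as out of reach.

Our first result reduces the question to almost simple groups\footnote{A group \( A \) is
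\textit{almost simple} with \textit{socle} \( T \) if \( T \le A \le \Aut(T) \) for a nonabelian
simple group \( T \).}. For solvable groups it amounts to the criterion of \cite{MG}.
We write \( M_G \) for the largest normal subgroup of \( G \) contained in \( M \).

\begin{theorem}\label{Reduction}
	A group \( G \) is a WSM-group if and only if, for every maximal subgroup \( M \) of \( G \),
	one of the following holds for \( \overline G = G/M_G \) and \( \overline M = M/M_G \).
	\begin{enumerate}[{\normalfont (a)}]
		\item \( \overline G = V \rtimes \overline M \) for an abelian minimal normal subgroup
			\( V \), and every maximal subgroup of \( \overline M \) is irreducible on \( V \).
		\item \( \overline G \) is an almost simple WSM-group.
	\end{enumerate}
\end{theorem}

The second result lists the groups in~(b). Throughout, \( p \) is a prime. The extensions of
\( L_2(q) \) and \( U_3(q) \) by the automorphism groups of the fields \( \F_q \) and \( \F_{q^2} \)
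are denoted by \( \PSigL_2(q) \) and \( \PSigU_3(q) \).

\begin{theorem}\label{Main}
	An almost simple group \( A \) with socle \( T \) is a WSM-group if and only if one of the
	following holds, where \( a \ge 0 \) is an integer.
	\begin{enumerate}[{\normalfont (i)}]
		\item \( T = L_2(2^f) \), where \( f \) is prime and \( 2^f-1 \) is composite.
		\item \( T = L_2(q) \), where \( q = p^{2^a} \equiv \pm1 \pmod 8 \) and both
			\( (q-1)/2 \) and \( (q+1)/2 \) are composite, and \( A \not\le \PSigL_2(q) \).
		\item \( A = L_2(p) \), where \( \{p-1,\,p+1\} = \{6r,\,8s\} \) for some primes
			\( r \) and \( s \) with \( s \ne 5 \).
		\item \( A = U_3(3) \).
		\item \( T = U_3(q) \), where \( q = 2^{2^a} \) and both \( q+1 \) and \( q^2-q+1 \)
			are composite.
		\item \( T = U_3(q) \), where \( q = p^{3^a} \equiv -1 \pmod 9 \) and \( (q^2-q+1)/3 \)
			is composite, and no \( \Aut(T) \)-conjugate of \( A \) lies in \( \PSigU_3(q) \).
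		\item \( A = L_n(2) \), where \( n \) is prime, \( 2^n-1 \) is composite, and every proper
			irreducible subgroup of \( \GL_n(2) \) is solvable.
	\end{enumerate}
\end{theorem}

Theorem~\ref{Reduction} is elementary. Theorem~\ref{Main} depends on the classification of finite
simple groups and on published results about their maximal subgroups. Together they give the
answer to Problem~19.54.

\begin{corollary}\label{Chief}
	A nontrivial group is isomorphic to a chief factor of a WSM-group if and only if it is
	elementary abelian or is one of the following simple groups:
	\begin{enumerate}[{\normalfont (1)}]
		\item \( L_2(2^f) \), where \( f \) is prime and \( 2^f-1 \) is composite;
		\item \( L_2(q) \), where \( q = p^{2^a} \equiv \pm1 \pmod 8 \) and both numbers
			\( (q\pm1)/2 \) are composite;
		\item \( U_3(3) \);
		\item \( U_3(q) \), where \( q = 2^{2^a} \) and both \( q+1 \) and \( q^2-q+1 \) are composite;
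		\item \( U_3(q) \), where \( q = p^{3^a} \equiv -1 \pmod 9 \) and \( (q^2-q+1)/3 \) is composite;
		\item \( L_n(2) \), where \( n \) is prime, \( 2^n-1 \) is composite, and every proper
			irreducible subgroup of \( \GL_n(2) \) is solvable.
	\end{enumerate}
\end{corollary}

It would not have been enough to consider simple WSM-groups, as the next statement shows.

\begin{corollary}\label{Infinite}
	Infinitely many simple groups are chief factors of WSM-groups without being WSM-groups
	themselves. In particular, the class of WSM-groups is not closed under taking normal subgroups.
\end{corollary}

In Section~\ref{Examples} we show that the groups listed in Theorem~\ref{Main} are WSM-groups.
Section~\ref{Proof} contains the proof of Theorem~\ref{Reduction} and shows that the list is
complete. The corollaries are proved in Section~\ref{Applications}.

\section{Examples of almost simple WSM-groups}\label{Examples}

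We call \( (H,M,K) \) a \textit{bad triple} in \( G \) if \( M \) and \( K \) are maximal subgroups
of \( G \) containing \( H \), and \( H \) is maximal in \( M \) but not in \( K \).
Thus WSM-groups are the groups without bad triples.

\begin{lemma}\label{Core}
	{\rm \cite[Lemma~1]{MG}}
	If \( (H,M,K) \) is a bad triple in \( G \), then \( H = M \cap K \) and \( M_G \le H \).
\end{lemma}
\begin{proof}
	The first assertion holds because \( M \ne K \). Suppose that \( N = M_G \not\le H \).
	Then \( M = HN \), \( G = KN \) and \( K \cap N \le H \). The isomorphism
	\( K/(K \cap N) \simeq G/N \) takes \( H/(K \cap N) \) to \( M/N \).
	So \( H \) is maximal in \( K \), a contradiction.
\end{proof}

The next fact is well known.

\begin{lemma}\label{Nilpotent}
	Let \( H \) be a maximal subgroup of a group \( P \), and let \( Q \) be a nilpotent normal
	subgroup of \( P \) with \( Q \not\le H \). Then \( P = HQ \), \( H \cap Q \unlhd P \), and
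	\( Q/(H \cap Q) \) is a chief factor of \( P \).
\end{lemma}
\begin{proof}
	Clearly \( P = HQ \). The normalizer of \( H \cap Q \) contains \( H \) and
	\( N_Q(H \cap Q) > H \cap Q \), so it equals \( P \). A normal subgroup \( L \) of \( P \) with
	\( H \cap Q < L < Q \) would give \( H < HL < P \).
\end{proof}

From now on \( A \) is an almost simple group with socle \( T \), and we write
\( X_0 = X \cap T \) for \( X \le A \). If \( R \) is a maximal subgroup of \( T \) whose
conjugacy class is \( A \)-invariant, then \( M = N_A(R) \) is maximal in \( A \), with
\( MT = A \) and \( M_0 = R \). The other maximal subgroups of \( A \) not containing \( T \)
are called \textit{novelties}.

\begin{lemma}\label{Test}
	Suppose that \( A/T \) is supersolvable and \( A \) has no novelties. If \( (H,M,K) \) is a bad
	triple in \( A \), then \( M_0 \) and \( K_0 \) are distinct maximal subgroups of \( T \) with
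	\( A \)-invariant classes, and \( H_0 = M_0 \cap K_0 \) is not maximal in \( K_0 \).
\end{lemma}
\begin{proof}
	Since \( A/T \) has no bad triples, Lemma~\ref{Core} gives \( T \not\le M \).
	So \( M_0 \) is maximal in \( T \) and \( M = N_A(M_0) \).

	Suppose that \( M_0 \le H \). Then \( HT \) is maximal in \( A \), because \( M/M_0 \simeq A/T \).
	If \( T \not\le K \), then \( K_0 = M_0 \) and \( K = M \). If \( T \le K \), then \( K = HT \),
	and \( H \) is maximal in \( K \) since \( H_0 = M_0 \) is maximal in \( T \).
	Both conclusions are false.

	Hence \( M = HM_0 \) and \( A = HT \). It follows that \( T \not\le K \), so \( K_0 \) is maximal
	in \( T \) and \( K = N_A(K_0) \). In particular, \( K_0 \ne M_0 \). Every overgroup \( J \) of
	\( H \) equals \( HJ_0 \), so \( H_0 \) is not maximal in \( K_0 \).
\end{proof}

Let \( T = L_2(q) \), where \( q = p^f \) and either \( q = 8 \) or \( q \ge 13 \). Put
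\( d = (2,q-1) \). By Dickson's theorem, see \cite[Tables~8.1 and~8.2]{BHR}, the maximal subgroups
of \( T \) are as follows.
\begin{itemize}
	\item[(L1)] Borel subgroups \( Q{:}C \), where \( Q \) is a minimal normal subgroup of order
		\( q \) and \( C \) is cyclic of order \( (q-1)/d \); one class.
	\item[(L2)] \( \Dih_{2(q-1)/d} \) and \( \Dih_{2(q+1)/d} \); one class of each.
	\item[(L3)] \( L_2(q_0) \), where \( q = q_0^r \), \( q_0 \ne 2 \), and \( r \) is a prime
		which is odd if \( q \) is odd; one class.
	\item[(L4)] \( \PGL_2(q_0) \), where \( q = q_0^2 \) is odd; two classes.
	\item[(L5)] \( A_4 \), where \( q = p \equiv \pm3 \pmod 8 \) and
		\( p \not\equiv \pm1 \pmod{10} \); one class.
	\item[(L6)] \( S_4 \), where \( q = p \equiv \pm1 \pmod 8 \); two classes.
	\item[(L7)] \( A_5 \), where \( q = p \equiv \pm1 \pmod{10} \), or \( q = p^2 \) and
		\( p \equiv \pm3 \pmod{10} \); two classes.
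\end{itemize}
When there are two classes, the stabilizer of each in \( \Aut(T) \) is \( \PSigL_2(q) \).
The only novelty is \( S_4 < \PGL_2(p) \) for \( p \equiv \pm3 \pmod 8 \) and
\( p \equiv \pm1 \pmod{10} \).

\begin{proposition}\label{ExL2}
	The groups in parts {\rm(i)--(iii)} of Theorem~{\rm\ref{Main}} are WSM-groups.
\end{proposition}
\begin{proof}
	In part~(iii) we have \( p \equiv \pm1 \pmod 8 \), and both numbers \( (p\pm1)/2 \) are composite.
	Also \( r \ne 5 \), since neither 28 nor 32 is eight times a prime. So
	\( p \not\equiv \pm1 \pmod{10} \). Thus in all three parts \( q \ge 17 \), there are no novelties,
	and the \( A \)-invariant classes are (L1) and (L2), together with (L6) in part~(iii).
	Suppose that \( (H,M,K) \) is a bad triple. We contradict Lemma~\ref{Test} in each case.

	Let \( M_0 = Q{:}C \) be a Borel subgroup. No other subgroup of our three types contains \( Q \),
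	so \( Q \not\le H \). By Lemma~\ref{Nilpotent}, \( H_0 \) is a complement to \( Q \) in \( M_0 \).
	It is cyclic of order \( (q-1)/d \ge 8 \). Hence \( K_0 \) is a Borel subgroup or
	\( N_T(H_0) \), and \( H_0 \) is maximal in \( K_0 \).

	Let \( M_0 \) be dihedral, with cyclic subgroup \( C \) of index 2. The number \( |C| \) is
	composite and is not twice a prime. By Lemma~\ref{Nilpotent}, \( H \) contains an element
	\( x \in C \) of order greater than 2. Since \( C_T(x) = C \), no other subgroup of type (L2)
	contains \( x \). If \( K_0 \) is a Borel subgroup, then it contains \( C_T(x) = C \), and
	\( H_0 = C \) is maximal in \( K_0 \). If \( K_0 \simeq S_4 \), then \( A = T \). The maximal
	subgroup \( H \) of \( M \) is not \( C \), since \( |C| \ge 8 \). So \( H \) is a nonabelian
	dihedral group, and such subgroups of \( S_4 \) are maximal.

	Finally, let \( A = T \) and \( M \simeq S_4 \). Then \( H \) is \( A_4 \), \( \Dih_6 \) or
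	\( \Dih_8 \), and lies in no Borel subgroup. If \( K \simeq S_4 \), then \( H \) is maximal in
	\( K \). If \( K \) is dihedral, then \( |K:H| \) is one of the primes \( r \) and \( s \).
\end{proof}

Now let \( T = U_3(q) \), where \( q = p^f \ge 4 \) and \( q \ne 5 \). Put \( d = (3,q+1) \) and
\( \ell = (q^2-q+1)/d \). A \textit{point} is a one-dimensional subspace of the natural module,
and a \textit{frame} is a set of three pairwise orthogonal nonisotropic points.
By \cite[Tables~8.5 and~8.6]{BHR}, the maximal subgroups of \( T \) are as follows.
\begin{itemize}
	\item[(U1)] Stabilizers \( Q{:}C \) of isotropic points. Here \( |Q| = q^3 \), the subgroup
		\( Z = Z(Q) = Q' \) has order \( q \), and \( C \) is cyclic of order \( (q^2-1)/d \)
		and irreducible on \( Q/Z \).
	\item[(U2)] Stabilizers of nonisotropic points. The center is cyclic of order \( (q+1)/d \),
		the quotient by it is \( \PGL_2(q) \), and the derived subgroup is \( \SU_2(q) \).
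	\item[(U3)] Stabilizers \( E.S_3 \) of frames, where \( E \) is abelian of rank at most 2 and
		order \( (q+1)^2/d \).
	\item[(U4)] Subgroups \( \ell{:}3 \).
	\item[(U5)] \( U_3(q_0).c \), where \( q = q_0^r \), \( r \) is an odd prime and
		\( c = \bigl(3,\frac{q+1}{q_0+1}\bigr) \); \( c \) classes.
	\item[(U6)] \( \mathrm{SO}_3(q) \), where \( q \) is odd; \( d \) classes.
	\item[(U7)] \( 3^2{:}Q_8.c \), where \( q = p \equiv 2 \pmod 3 \) and \( c = (9,q+1)/3 \);
		\( c \) classes.
	\item[(U8)] \( L_2(7) \) and \( A_6 \), for certain \( q = p \); \( d \) classes of each.
\end{itemize}
Each of (U1)--(U4) is a single class. When there are three classes, their stabilizers in
\( \Aut(T) \) are the conjugates of \( \PSigU_3(q) \). There are no novelties.
Note that \( \ell \) is coprime to \( 6q(q^2-1) \).

\begin{proposition}\label{ExU3}
	The groups in parts {\rm(iv)--(vi)} of Theorem~{\rm\ref{Main}} are WSM-groups.
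\end{proposition}
\begin{proof}
	The maximal subgroups of \( U_3(3) \) are \( 3^{1+2}{:}8 \), \( L_2(7) \), \( \GU_2(3) \) and
	\( 4^2{:}S_3 \), of orders 216, 168, 96 and 96 \cite{Atlas}. Hence a 2-maximal subgroup
	\( H \) has order 108, 48, 32, 24 or 21, and it has a quotient \( S_3 \) when \( |H| = 24 \).
	Let \( K \) be a maximal overgroup of \( H \) with \( |K:H| \) composite. There are three cases.
	Subgroups of order 21 are maximal in \( L_2(7) \). Subgroups of order 24 are maximal in
	\( 3^{1+2}{:}8 \), since an element of order 8 is irreducible on the Frattini quotient of
	\( 3^{1+2} \). Finally, let \( |H| = 24 \) and \( |K| = 96 \). The only subgroup of index 2 in
	\( K \) is \( 4 \circ \SL_2(3) \) or \( 4^2{:}3 \). It has a normal Sylow 2-subgroup, so it does
	not contain \( H \), and \( H \) is maximal in \( K \). This settles~(iv).

	In parts (v) and (vi) we have \( q \ge 17 \), the group \( A/T \) is metacyclic, and the
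	\( A \)-invariant classes are (U1)--(U4). Suppose that \( (H,M,K) \) is a bad triple.
	Again we contradict Lemma~\ref{Test}.

	Let \( M_0 = Q{:}C \) be of type (U1). No other subgroup of the four types contains \( Q \), so
	\( Q \not\le H \). By Lemma~\ref{Nilpotent} and the Schur--Zassenhaus theorem, we may assume that
	\( H_0 = ZC \). As \( q \) divides \( |K_0| \), the group \( K_0 \) is a point stabilizer.
	Apart from the point fixed by \( M_0 \), the group \( ZC \) fixes just one point, which is
	nonisotropic. So \( K_0 \) is of type (U2). Now \( H_0 \) is a Borel subgroup of \( K_0 \) and is
	maximal in it.

	Let \( M \) be the stabilizer of a nonisotropic point \( w \), and let \( Y = Z(M_0) \).
	If \( Y \not\le H \), then \( M_0 = H_0Y \), so \( H \) contains \( M_0' \). This group is
	nonsolvable and fixes no point other than \( w \), which forces \( K = M \).
	Hence \( Y \le H \). We have \( |Y| \ge 6 \), and the fixed points of every nontrivial element of
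	\( Y \) are \( w \) and the points of \( w^\perp \). Since \( |Y| \) does not divide \( 3\ell \),
	the group \( K_0 \) is not of type (U4). If \( K \) stabilizes a frame, then a nontrivial element
	of the cyclic group \( Y \) fixes this frame pointwise. So \( w \) belongs to the frame and
	\( |K_0:H_0| = 3 \). It remains to consider the case where \( K \) is the stabilizer of a point
	\( u \) of \( w^\perp \), so that \( H = M_u \). If \( u \) is isotropic, then \( H_0 \) has the form
	\( ZC \) and is maximal in \( K_0 \). If \( u \) is nonisotropic, then \( H \) has index 2 in the
	stabilizer in \( M \) of the pair \( \{u,\, u^\perp \cap w^\perp\} \), so it is not maximal in \( M \).

	Let \( M_0 = E.S_3 \) be the stabilizer of a frame \( \{w_1,w_2,w_3\} \). By
	Lemma~\ref{Nilpotent}, \( E_1 = H \cap E \) is normal in \( M \), and \( |E:E_1| \le r^2 \) for some
	prime divisor \( r \) of \( q+1 \). In~(v) the number \( q+1 \) is composite and coprime to 6, so
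	\( (q+1)/r \ge 5 \). In~(vi) it is a proper multiple of 9, so \( (q+1)/r \ge 6 \).
	In both cases
	\[ |E_1| \ge \frac{(q+1)^2}{dr^2} > 9. \]
	We claim that every point \( u \) outside the frame has an \( E_1 \)-orbit of length greater
	than 3. Indeed, a vector spanning \( u \) has two nonzero coordinates with respect to the frame,
	and an element of \( E \) fixing \( u \) has equal diagonal entries in these two positions.
	Suppose that the orbit has length at most 3. Since \( E_1 \unlhd M_0 \), for \textit{any} two
	positions the elements with equal entries there form a subgroup of index at most 3 in \( E_1 \).
	Two such subgroups intersect trivially, so \( |E_1| \le 9 \). This proves the claim.

	The claim shows that \( E_1 \) stabilizes no other frame and no point outside the frame.
	Also \( |E_1| \) does not divide \( 3\ell \). So \( K \) is the stabilizer of some \( w_i \), and
	\( H_0 = E.2 \). This group contains \( Z(K_0) \), and its image in \( \PGL_2(q) \) is the maximal
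	subgroup \( \Dih_{2(q+1)} \). Thus \( H_0 \) is maximal in \( K_0 \).

	Finally, let \( M_0 = \ell{:}3 \). As \( \ell \) is composite, Lemma~\ref{Nilpotent} shows that
	\( H \) contains a nontrivial subgroup \( D \) of the normal cyclic subgroup of order \( \ell \).
	Then \( K_0 \) is also of type (U4), and \( K_0 = N_T(D) = M_0 \).
\end{proof}

For the last family we need two facts about linear groups over \( \F_2 \).

\begin{lemma}\label{GLn2}
	Let \( n \ge 5 \) be a prime, \( V = \F_2^n \), and \( T = \GL(V) \).
	\begin{enumerate}[{\normalfont (i)}]
		\item If \( X \le T \) is irreducible, then so is every nontrivial normal subgroup of \( X \).
			The group \( X \) is almost simple or lies in a conjugate of the group
			\( S = \Gamma\mathrm L_1(2^n) = (2^n-1){:}n \), which has odd order.
		\item Let \( P \) be the stabilizer of a proper nonzero subspace \( W \), and let
			\( Q = O_2(P) \). A maximal subgroup of \( P \) either contains \( Q \) or is the
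			stabilizer in \( P \) of a complement to \( W \).
	\end{enumerate}
\end{lemma}
\begin{proof}
	(i) The first assertion follows from Clifford's theorem, since \( n \) is prime and
	one-dimensional modules over \( \F_2 \) are trivial. A nontrivial abelian normal subgroup of
	\( X \) therefore spans a field of order \( 2^n \), whose normalizer is conjugate to \( S \).
	Suppose that there is no such subgroup, and let \( L \) be a simple factor of a minimal normal
	subgroup of \( X \). Applying the first assertion twice, we see that \( L \) is irreducible.
	So \( C_X(L) \) is abelian by Schur's lemma. Hence \( L \unlhd X \) and \( C_X(L) = 1 \).

	(ii) Put \( L_1 = \GL(W) \) and \( L_2 = \GL(V/W) \). The group \( Q \simeq W \otimes (V/W)^* \)
	is an irreducible module for \( L_1 \times L_2 \). So a maximal subgroup not containing \( Q \) is
	a complement to \( Q \), and it suffices to prove that \( H^1(L_1 \times L_2,Q) = 0 \).
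	If \( \dim W \in \{1,n-1\} \), this holds because \( H^1(\GL_m(2),\F_2^m) = 0 \) for \( m \ge 4 \)
	\cite{Bell}. Otherwise \( L_1 \) and \( L_2 \) have no nonzero fixed vectors on \( W \) and
	\( (V/W)^* \), respectively. The inflation--restriction sequence then embeds our cohomology group in
	\( \bigl(H^1(L_1,W) \otimes (V/W)^*\bigr)^{L_2} = 0 \).
\end{proof}

\begin{proposition}\label{ExLn}
	The groups in part {\rm(vii)} of Theorem~{\rm\ref{Main}} are WSM-groups.
\end{proposition}
\begin{proof}
	Here \( n \ge 11 \). By Lemma~\ref{GLn2}(i), every maximal subgroup is a subspace stabilizer or
	a conjugate of \( S \). Suppose that \( (H,M,K) \) is a bad triple.

	Let \( M = S \). As \( 2^n-1 \) is composite, \( H \) contains a nontrivial subgroup \( D \) of the
	normal cyclic subgroup of that order. By Lemma~\ref{GLn2}(i), \( D \) is irreducible, so \( K \)
	is conjugate to \( S \). Since \( |D| \) is coprime to \( n \), we get \( D \unlhd K \). Hence
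	\( K = N_A(D) = M \), a contradiction.

	Let \( M \) be the stabilizer of a subspace \( W \), and let \( Q = O_2(M) \).
	By Lemma~\ref{GLn2}(ii), \( |H| \) is even, so \( K \) is the stabilizer of a subspace \( W' \ne W \).
	If \( Q \le H \), then one of \( W \) and \( W' \) contains the other. So \( H = M \cap K \) is a
	parabolic subgroup which is maximal in \( K \). Otherwise \( H \) is a Levi subgroup of \( M \).
	It stabilizes just two proper nonzero subspaces, so \( V = W \oplus W' \) and \( H \) is a Levi
	subgroup of \( K \) as well. It is irreducible on \( O_2(K) \), and again it is maximal in \( K \).
\end{proof}

\section{The proof of the classification of WSM-groups}\label{Proof}

We start with an observation which restricts both the nonabelian chief factors and the novelties
of a WSM-group.

\begin{lemma}\label{Intersection}
	Let \( N \) be a normal subgroup of a WSM-group \( G \). If \( M \) and \( X \) are maximal
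	subgroups of \( G \) with \( N \not\le M \) and \( N \le X \), then \( M \cap X \) is maximal in \( X \).
\end{lemma}
\begin{proof}
	The isomorphism \( M/(M \cap N) \simeq G/N \) takes \( (M \cap X)/(M \cap N) \) to \( X/N \).
	So \( M \cap X \) is maximal in \( M \), and hence in \( X \).
\end{proof}

\textbf{Proof of Theorem~\ref{Reduction}.}
	Let \( G \) be a WSM-group. We first show that a nonabelian minimal normal subgroup
	\( N = T_1 \times \dots \times T_k \) of \( G \), where the \( T_i \) are simple, has \( k = 1 \).
	Suppose that \( k > 1 \), and let \( X \) be a maximal subgroup containing \( N_G(T_1) \).
	Then \( N \le X \), and \( X \) is intransitive on the factors. Let \( N_1 \) be the product of the
	\( X \)-conjugates of \( T_1 \). We may assume that \( T_k \not\le N_1 \).

	Let \( L \) be a maximal subgroup of \( G \) containing the normalizer of a nontrivial Sylow
	subgroup of \( N \). By the Frattini argument \( G = LN \). So \( L \) is transitive on the factors
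	and contains none of them. By Lemma~\ref{Intersection}, \( L \cap X \) is maximal in \( X \).
	Therefore \( X = (L \cap X)N_1 \) and \( N = (L \cap N)N_1 \). Thus \( L \cap N \) projects onto
	\( T_k \), whence \( L \cap T_k \unlhd T_k \). But \( L \cap T_k \) contains a nontrivial Sylow
	subgroup of \( T_k \). So \( T_k \le L \), a contradiction.

	Now let \( M \) be any maximal subgroup of \( G \). Passing to a quotient, we may assume that
	\( M_G = 1 \). If \( G \) has an abelian minimal normal subgroup \( V \), then \( G = V \rtimes M \).
	Every maximal subgroup \( H \) of \( M \) is maximal in \( VH \), which gives~(a).
	If \( G \) has a unique minimal normal subgroup and it is nonabelian, then (b) holds.
	In the remaining case for a primitive group, the socle is \( N = T_1 \times T_2 \), where \( T_1 \)
	and \( T_2 \) are nonabelian minimal normal subgroups, and \( \Delta = M \cap N \) is a full
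	diagonal subgroup. Let \( H \) be a maximal subgroup of \( M \) containing the normalizer in \( M \)
	of a nontrivial Sylow subgroup of \( \Delta \). Then \( 1 < H \cap N < \Delta \). If \( R_i \) is
	the projection of \( H \cap N \) to \( T_i \), then \( HR_1 \) and \( HT_1 \) meet \( N \) in
	\( R_1 \times R_2 \) and \( T_1 \times R_2 \). So \( H < HR_1 < HT_1 < G \), which is impossible.

	Conversely, suppose that (a) or (b) holds for every maximal subgroup, and let \( (H,M,K) \) be a
	bad triple. By Lemma~\ref{Core} we may assume that \( M_G = 1 \). Then (b) fails for \( M \), so
	(a) holds. If \( V \le K \), then \( K = VH \), and \( H \) is maximal in \( K \) by irreducibility.
	Otherwise \( K \) is a complement to \( V \), and the isomorphism \( K \simeq G/V \) takes \( H \) to
	the maximal subgroup \( HV/V \). In both cases the triple is not bad.
	\qed

\medskip

In view of Propositions~\ref{ExL2}--\ref{ExLn}, it remains to prove the ``only if'' part of
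Theorem~\ref{Main}. Until the end of the section, \( A \) is an almost simple WSM-group with
socle \( T \). The following two lemmas are used repeatedly.

\begin{lemma}\label{Local}
	Let \( R \) be a maximal subgroup of \( T \) with \( A \)-invariant class, and let \( M = N_A(R) \).
	Let \( D \le R \) be a subgroup whose \( R \)-class is \( M \)-invariant, for example a Sylow
	subgroup. Suppose that \( N_R(D) \) is maximal in \( R \). Then \( H = N_M(D) \) is 2-maximal in
	\( A \) and \( H_0 = N_R(D) \). There is no chain \( H_0 < J < K < T \) of \( H \)-invariant subgroups.
\end{lemma}
\begin{proof}
	By the Frattini argument \( M = HR \). As \( H \cap R \) is maximal in \( R \), the subgroup \( H \) is
	maximal in \( M \). A chain as in the statement would give \( H < HJ < HK < A \).
\end{proof}

We denote the subgroup \( H \) of Lemma~\ref{Local} by \( H(R,D) \). Note that \( HT = A \).

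\begin{lemma}\label{Parabolic}
	Let \( H \) be 2-maximal in \( A \), let \( H \le P < A \), and let \( Q \) be a normal
	\( p \)-subgroup of \( P \) with \( Q \not\le H \). Then \( P = HQ \), \( H \cap Q \unlhd P \) and
	\( Q' \le H \). In particular, \( |P_0:H_0| \) is a power of \( p \) if \( Q \le T \).
\end{lemma}
\begin{proof}
	Since \( H \) is not deep, it is maximal in \( P \). Apply Lemma~\ref{Nilpotent}.
\end{proof}

\begin{lemma}\label{Sporadic}
	The group \( T \) is not an alternating group of degree \( n \ge 7 \), a sporadic group,
	or the Tits group.
\end{lemma}
\begin{proof}
	If \( T = A_n \), then the stabilizer \( M \) of \( \{1,2\} \) is maximal in \( A \), and the
	stabilizer of \( \{3,4\} \) in \( M \) is maximal in \( M \). The latter subgroup is deep, as the
	stabilizers of \( \{\{1,2\},\{3,4\}\} \) and \( \{1,2,3,4\} \) show.

	For the other groups we use the lists of maximal subgroups and the centralizer orders in
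	\cite{Atlas}, with the updates in \cite{Wil,DLP}. Every subgroup \( R \) named below is maximal
	in \( T \), and its class is \( \Aut(T) \)-invariant. Let \( H = H(R,D) \) and \( K = N_A(D) \).
	Since \( |A:T| \le 2 \), Lemma~\ref{Intersection} shows that \( A \) has no novelties.
	As \( H \) is not deep, we obtain:
	\begin{equation}\label{Star}
		\parbox{0.8\textwidth}{if \( N_T(D) \ne N_R(D) \), then \( H \) is maximal in \( K \) and
		\( N_T(D) \) is maximal in \( T \).}
	\end{equation}

	In Table~\ref{Spor}, \( D \) is a Sylow subgroup of \( R \), and \( N_R(D) \) is maximal in \( R \).
	If \( D \) is a Sylow subgroup of \( T \), we record \( |N_T(D)| \). Otherwise \( N_T(D) \not\le R \)
	by the Sylow theorem. So (\ref{Star}) applies in every row. The last column lists the maximal
	subgroups of \( T \) having a normal subgroup isomorphic to \( D \). A dash there contradicts
	(\ref{Star}) at once. In the other four rows, \( H/D \) is a 2-group and
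	\( |K:H| = |N_T(D):N_R(D)| \) is even and greater than 2. Then \( H \) has index 2 in a proper
	subgroup of \( K \), which again contradicts~(\ref{Star}).

	Five groups remain. For \( J_3 \), \( HS \) and \( Th \), take \( R = L_2(17) \),
	\( 2 \times A_6.2^2 \) and \( M_{10} \), respectively. A Sylow 2-subgroup \( D \) of \( R \) is
	maximal in \( R \). So \( H \) is a 2-group whose index in \( A \) is divisible by 4, and it is deep.

	For \( HN \), take \( R = U_3(8){:}3 \), and let \( D \) be the center of the maximal subgroup
	\( 3 \times L_2(8) \) of \( U_3(8) \). Then \( |N_R(D)| = 4536 \), whereas elements of order 3 in
	\( T \) have centralizers of order 544320 or 29160. So (\ref{Star}) applies. The only maximal
	subgroup of \( T \) with a normal subgroup of order 3 is \( 3^{1+4}{:}4A_5 \). Its order is coprime
	to 7, so it does not contain \( N_R(D) \).

	For \( A = T = Co_2 \), take \( R = 5^{1+2}{:}4S_4 \), and let \( D \) be the central subgroup of
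	order 2 in \( 4S_4 \). Then \( H = 5{:}4S_4 \) is solvable of order 480. Every involution
	centralizer \( P \) in \( T \) is nonsolvable and has \( |O_2(P)| \ge 2^9 \).
	This contradicts Lemma~\ref{Parabolic}.
\end{proof}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{llllll}
\hline
\( T \) & \( R \) & \( D \) & \( N_R(D) \) & \( |N_T(D)| \) & Candidates for \( N_T(D) \) \\
\hline
\( M_{11} \) & \( L_2(11) \) & \( 3 \) & \( \Dih_{12} \) & & -- \\
\( M_{12} \) & \( L_2(11) \) & \( 3 \) & \( \Dih_{12} \) & & \( A_4 \times S_3 \) \\
\( M_{22} \) & \( L_2(11) \) & \( 3 \) & \( \Dih_{12} \) & & -- \\
\( M_{23} \) & \( 23{:}11 \) & \( 11 \) & \( 11 \) & 55 & -- \\
\( M_{24} \) & \( L_2(7) \) & \( 7 \) & \( 7{:}3 \) & 126 & -- \\
\( J_1 \) & \( 7{:}6 \) & \( 3 \) & \( 6 \) & 60 & \( \Dih_6 \times \Dih_{10} \) \\
\( J_2 \) & \( A_5 \) & \( 5 \) & \( \Dih_{10} \) & & \( A_5 \times \Dih_{10} \) \\
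\( J_4 \) & \( 43{:}14 \) & \( 7 \) & \( 14 \) & 2520 & -- \\
\( McL \) & \( M_{11} \) & \( 3^2 \) & \( 3^2{:}Q_8.2 \) & & -- \\
\( Suz \) & \( L_2(25) \) & \( 13 \) & \( \Dih_{26} \) & 78 & -- \\
\( He \) & \( 5^2{:}4A_4 \) & \( 4 \circ Q_8 \) & \( 4A_4 \) & & -- \\
\( Ru \) & \( L_2(29) \) & \( 7 \) & \( \Dih_{28} \) & 168 & -- \\
\( O'N \) & \( J_1 \) & \( 3 \) & \( \Dih_6 \times \Dih_{10} \) & & -- \\
\( Co_3 \) & \( A_4 \times S_5 \) & \( 5 \) & \( A_4 \times 5{:}4 \) & & -- \\
\( Co_1 \) & \( 7^2{:}(3 \times 2A_4) \) & \( Q_8 \) & \( 3 \times 2A_4 \) & & -- \\
\( Fi_{22} \) & \( {}^2F_4(2)' \) & \( 5^2 \) & \( 5^2{:}4A_4 \) & 2400 & -- \\
\( Fi_{23} \) & \( L_2(23) \) & \( 11 \) & \( \Dih_{22} \) & 440 & -- \\
\( Fi_{24}' \) & \( 29{:}14 \) & \( 7 \) & \( 14 \) & & \( 7{:}6 \times A_7 \) \\
\( Ly \) & \( 67{:}22 \) & \( 11 \) & \( 22 \) & 330 & -- \\
\( \mathbb B \) & \( 47{:}23 \) & \( 23 \) & \( 23 \) & 506 & -- \\
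\( \mathbb M \) & \( 41{:}40 \) & \( 5 \) & \( 40 \) & & \( (\Dih_{10} \times HN).2 \), \( 5^{1+6}{:}2J_2{:}4 \) \\
\( {}^2F_4(2)' \) & \( L_2(25) \) & \( 13 \) & \( \Dih_{26} \) & 78 & -- \\
\hline
\end{tabular}
\caption{Sporadic groups and the Tits group}\label{Spor}
\end{table}

Thus \( T \) is a group of Lie type over a field of order \( q = p^f \). We regard \( A_5 \), \( A_6 \),
\( L_3(2) \), \( {}^2G_2(3)' \) and \( G_2(2)' \) as \( L_2(4) \), \( L_2(9) \), \( L_2(7) \), \( L_2(8) \)
and \( U_3(3) \). The next lemma uses the novelties arising from symmetries of the Dynkin diagram;
see \cite[Proposition~1]{RSV} for the same maximality argument in type \( D_{2n} \).

\begin{lemma}\label{Graph}
	Every class of parabolic subgroups of \( T \) is \( A \)-invariant.
\end{lemma}
\begin{proof}
	Fix a Borel subgroup \( B \). For a nonempty set \( I \) of classes of maximal parabolic subgroups,
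	let \( P_I \) be the intersection of their representatives containing \( B \).
	Suppose that \( I \) is an \( A \)-orbit with \( |I| > 1 \), and put \( M = N_A(P_I) \).
	Then \( MT = A \). The proper subgroups of \( T \) containing \( P_I \) are the \( P_J \) with
	\( \varnothing \ne J \subseteq I \), and only \( P_I \) among them is \( M \)-invariant.
	So \( M \) is maximal in \( A \).

	Let \( X \) be a maximal subgroup of \( A \) containing the stabilizer of some \( i \in I \).
	Then \( T \le X \), and the \( X \)-orbit \( J \) of \( i \) is a proper subset of \( I \). Hence
	\( M \cap X < N_X(P_J) < X \), contrary to Lemma~\ref{Intersection}.
\end{proof}

\begin{lemma}\label{Exceptional}
	The group \( T \) is not an exceptional group of Lie type.
\end{lemma}
\begin{proof}
	In each case we contradict Lemma~\ref{Parabolic}, taking for \( P \) the normalizer in \( A \) of a
	parabolic subgroup, and \( Q = O_p(P_0) \). By Lemma~\ref{Graph}, the subgroups \( M \) used below
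	are maximal in \( A \): see \cite[Table~8.16]{BHR} for \( {}^2B_2(q) \), \cite{Malle} for
	\( {}^2F_4(q) \), \cite{Kl} for \( {}^3D_4(q) \), and \cite[Table~5.1]{LSS} for the other groups.

	If \( T = {}^2B_2(q) \), let \( M \) be the stabilizer of a pair of points in the 2-transitive action,
	so that \( M_0 = \Dih_{2(q-1)} \). Let \( H \) be its subgroup of index 2 fixing both points, and
	let \( P \) be the stabilizer of one of them. Then \( H \cap Q = 1 \), while \( Q' \ne 1 \).

	If \( T = {}^2G_2(q) \), \( q \ge 27 \), take \( M_0 = 2 \times L_2(q) \) and \( H = H(M_0,D) \) for a
	Sylow 3-subgroup \( D \) of \( M_0 \). Then \( H \) normalizes the unique Sylow 3-subgroup \( Q \) of
	\( T \) containing \( D \). But \( |H \cap Q| = q \) and \( |Q'| = q^2 \).

	If \( T = {}^2F_4(q) \), \( q \ge 8 \), take \( M_0 = \SU_3(q){:}2 \) and \( H = H(M_0,D) \) for a
	Sylow 2-subgroup \( D \) of \( \SU_3(q) \). By the Borel--Tits theorem \cite[Section~3.1]{GLS},
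	\( H \) normalizes a proper parabolic subgroup \( P_0 \), which we may take to be maximal by
	Lemma~\ref{Graph}. We have \( Q \not\le H \), since \( |Q| \ge q^{10} \) and \( |H_0|_2 = 2q^3 \).
	Also \( HQ \ne P \), since \( H \) is solvable and \( P \) is not.

	In the remaining cases we choose \( M \) as follows. Here \( Y \) is a normal subgroup of \( M \)
	whose long root subgroups are long root subgroups of \( T \). We take one of them, \( U \), and put
	\( H = N_M(U) \) and \( P = N_A(U) \). The last two columns give the Lie types of the Levi factors
	of \( H \) and \( P \).
	\[ \small
	\begin{array}{lllll}
		\hline
		T & \text{Type of } M & Y & H & P \\
		\hline
		G_2(q),\ q \ge 3 & A_2(q).2 & A_2(q) & \text{torus} & A_1(q) \\
		{}^3D_4(q) & G_2(q) & G_2(q) & A_1(q) & A_1(q^3) \\
		F_4(q) & B_4(q) & B_4(q) & A_1(q)B_2(q) & C_3(q) \\
		E_6(q) & ({}^3D_4(q) \times (q^2+q+1)).3 & {}^3D_4(q) & A_1(q^3) & A_5(q) \\
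		{}^2E_6(q) & A_1(q)\,{}^2\!A_5(q) & {}^2\!A_5(q) & A_1(q)\,{}^2\!A_3(q) & {}^2\!A_5(q) \\
		E_7(q) & A_1(q)D_6(q) & D_6(q) & A_1(q)^2D_4(q) & D_6(q) \\
		E_8(q) & A_1(q)E_7(q) & E_7(q) & A_1(q)D_6(q) & E_7(q) \\
		\hline
	\end{array}
	\]
	The \( Y \)-class of \( U \) is \( M \)-invariant, so \( M = HY \). Except in the first row,
	\( N_Y(U) \) is a maximal parabolic subgroup of \( Y \). In the first row it is a Borel subgroup,
	and \( H \) interchanges the two maximal parabolic subgroups above it. Thus \( H \) is always maximal
	in \( M \).

	Let \( U^- \le Y \) be a root subgroup opposite to \( U \), and let
	\( L = N_T(U) \cap N_T(U^-) \). Then \( P_0 = QL \) is a maximal parabolic subgroup which does not
	contain \( U^- \). The subgroup \( \langle Q,U^- \rangle \) is normalized by
	\( \langle Q,L,U^- \rangle = T \), so it equals \( T \). Since \( U^- \le M \), we get \( Q \not\le H \).

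	It remains to see that \( HQ \ne P \). In the first row \( |P_0:H_0| = q^3(q+1)/2 \) is not a power of
	\( p \). In the other rows, the last column gives a nonabelian composition factor of \( P \) which is
	not a composition factor of \( H \).
\end{proof}

\begin{lemma}\label{Classical}
	The group \( T \) is \( L_2(q) \), \( U_3(q) \), or \( L_n(2) \) with \( n \ge 5 \) prime.
\end{lemma}
\begin{proof}
	We know that \( T \) is classical. By Lemma~\ref{Graph}, \( A \) is induced by semilinear maps of the
	natural module \( V \). Let \( n = \dim V \). Each subgroup \( M \) below meets \( T \) in a maximal
	subgroup belonging to a single class of its type; see \cite[Section~3.5]{KL} for \( n \ge 13 \)
	and \cite[Chapter~8]{BHR} for \( n \le 12 \).

	Suppose that \( V \) is unitary with \( n \ge 4 \), symplectic with \( n \ge 6 \), or orthogonal with
	\( n \ge 7 \). Let \( W \) be, respectively, a nondegenerate 1-space, a nondegenerate 2-space, or an
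	anisotropic 2-space, and let \( M \) be its stabilizer. Then \( M \) is primitive on the singular
	points of \( W^\perp \). So the stabilizer \( H \) in \( M \) of such a point \( \langle e \rangle \)
	is 2-maximal. Let \( P \) be the stabilizer of \( \langle e \rangle \) in \( A \), and let
	\( Q = O_p(P_0) \). The group \( Q \) moves \( W \) and stabilizes \( \langle e \rangle + W \).
	The group \( P \) is irreducible on \( e^\perp/\langle e \rangle \), so it does not stabilize
	\( \langle e \rangle + W \). Hence \( H < HQ < P < A \), a contradiction.

	Suppose that \( T = \mathrm{PSp}_4(q) \), \( q \ge 3 \), and let \( M \) be of type
	\( \mathrm{Sp}_2(q^2).2 \). It is 2-transitive on the one-dimensional \( \F_{q^2} \)-subspaces,
	which are totally isotropic. Let \( H \) and \( P \) be the stabilizers of such a subspace \( W \)
	in \( M \) and \( A \), and let \( Q = O_p(P_0) \). Then \( |Q| = q^3 > 2q^2 \ge |H_0|_p \), so
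	\( Q \not\le H \). On the \( q+1 \) points of \( W \), the group \( P_0 \) induces \( \PGL_2(q) \),
	while \( H_0Q \) induces a group of order at most \( 2(q+1) \). This contradicts Lemma~\ref{Parabolic}.

	Suppose that \( T = L_n(q) \), where \( n = mr \), \( m \ge 2 \), and \( r \) is prime. Let \( M \) be
	of type \( \GL_m(q^r).r \). It is 2-transitive on the set \( \Sigma \) of one-dimensional
	\( \F_{q^r} \)-subspaces. Define \( H \), \( P \) and \( Q \) for \( W \in \Sigma \) as above.
	A transvection in \( Q \) moves some member of \( \Sigma \) to a different subspace meeting it
	nontrivially, so \( Q \not\le H \). Next, take \( g \in \SL(V) \) acting trivially on \( W \) and as
	a transvection on \( V/W \). An \( \F_{q^r} \)-semilinear map which is trivial on \( W \) is
	\( \F_{q^r} \)-linear, so its fixed space on \( V/W \) has codimension divisible by \( r \).
	Hence the image of \( g \) lies in \( P \setminus HQ \), contrary to Lemma~\ref{Parabolic}.

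	Finally, suppose that \( T = L_n(q) \), where \( n \) is an odd prime and \( q > 2 \).
	If \( q \ge 5 \), let \( M \) be the stabilizer of a decomposition
	\( V = V_1 \oplus \dots \oplus V_n \) into points. The stabilizer of \( V_1 \) in \( M \) is 2-maximal.
	It is deep, as we see from the stabilizers in \( A \) of the pair
	\( (V_1,\, V_2 \oplus \dots \oplus V_n) \) and of \( V_1 \).
	If \( q = 4 \), let \( M \) be of type \( \GU_n(2) \), and if \( q = 3 \) and \( n \ge 5 \), let \( M \)
	be of type \( \mathrm O_n(3) \). The stabilizer \( H \) in \( M \) of a singular point
	\( \langle e \rangle \) is 2-maximal and contains no Sylow \( p \)-subgroup of \( T \). So it is
	properly contained in the stabilizer of the flag \( \langle e \rangle < e^\perp \), which is not
	maximal in \( A \). Thus \( H \) is deep. In the last case \( A = L_3(3) \). A subgroup of order 3 in
	the maximal subgroup \( 13{:}3 \) has index 9 in a Sylow 3-subgroup, so it is deep.
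\end{proof}

\begin{lemma}\label{OnlyL2}
	If \( T = L_2(q) \), then one of parts {\rm(i)--(iii)} of Theorem~{\rm\ref{Main}} holds.
\end{lemma}
\begin{proof}
	We first exclude \( q \in \{4,5,7,9,11\} \), using \cite{Atlas}. The groups \( A_5 \), \( S_5 \),
	\( A_6 \) and \( S_6 \) have maximal subgroups \( 5{:}2 \), \( 5{:}4 \), \( 3^2{:}4 \) and
	\( 3^2{:}\Dih_8 \), respectively. The complements are 2-maximal, and they lie properly in Sylow
	2-subgroups which are not maximal. If \( T = A_6 \) and \( A \not\le S_6 \), then the normalizer of a
	Sylow 5-subgroup is maximal in \( A \) and contradicts Lemma~\ref{Intersection} with
	\( X = A \cap S_6 \). That lemma also excludes \( \PGL_2(7) \) and \( \PGL_2(11) \), which have
	novelties \( \Dih_{12} \) and \( \Dih_{20} \). In \( L_2(7) \) and \( L_2(11) \), the complements in
	\( 7{:}3 \) and \( 11{:}5 \) are deep, because \( 3 < \Dih_6 < S_4 \) and \( 5 < \Dih_{10} < A_5 \).
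	So the list (L1)--(L7) applies.

	Suppose that a subgroup \( R \) of type (L3) or (L4) has an \( A \)-invariant class.
	Let \( D \) be a Sylow \( p \)-subgroup of \( R \), and let \( Q \) be the unique Sylow
	\( p \)-subgroup of \( T \) containing \( D \). Then \( H = H(R,D) \) lies in \( P = N_A(Q) \), and
	\( H \cap Q = D \) is not normal in \( P \). This contradicts Lemma~\ref{Parabolic}.
	Hence \( f \) is prime if \( p = 2 \). If \( p \) is odd, then \( f \) is a power of 2, and
	\( A \not\le \PSigL_2(q) \) unless \( A = L_2(p) \).

	Suppose that one of the numbers \( (q\pm1)/d \) is prime, and let \( R \) be the corresponding subgroup
	of type (L2). Its Sylow 2-subgroup \( D \) has order 2 and is maximal in \( R \). For even \( q \)
	we get a contradiction exactly as in the previous paragraph. For odd \( q \), the group \( C_T(D) \)
	is dihedral of order at least 12. If \( C \) is its cyclic subgroup of index 2, then the chain
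	\( D < C < C_T(D) < T \) contradicts Lemma~\ref{Local}. So both numbers are composite.
	For even \( q \) this gives~(i), and we assume from now on that \( q \) is odd.

	Suppose that \( q \equiv \pm3 \pmod 8 \), so that \( q = p \). If \( p \not\equiv \pm1 \pmod{10} \),
	take \( R = A_4 \) and \( D \) of order 3. The chain \( D < C_T(D) < N_T(D) < T \) contradicts
	Lemma~\ref{Local}. Hence \( p \equiv \pm1 \pmod{10} \), and \( A = T \) because \( \PGL_2(p) \) has
	a novelty. The subgroups \( \Dih_6 \) and \( \Dih_{10} \) of \( A_5 \) are 2-maximal, so they have
	prime index in the subgroups of type (L2) containing them. Thus \( 6r, 10s \in \{p-1,p+1\} \) for
	some primes \( r \) and \( s \). If one of these primes is 2, then \( p = 19 \). Otherwise
	\( 6r \equiv 10s \equiv 2 \pmod 4 \), so \( 6r = 10s = 30 \) and \( p = 29 \). In these two cases
	a four-group is maximal in \( \Dih_{20} \) or \( \Dih_{28} \), and it is deep since
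	\( 2^2 < A_4 < A_5 < T \). Therefore \( q \equiv \pm1 \pmod 8 \), and (ii) holds unless \( A = L_2(p) \).

	Let \( A = L_2(p) \), so that \( p \ge 17 \). The subgroups \( \Dih_6 \) and \( \Dih_8 \) of \( S_4 \) are
	2-maximal. As above, \( 6r, 8s \in \{p-1,p+1\} \) for some primes \( r \) and \( s \), and clearly
	\( 6r \ne 8s \). If \( s = 5 \), then \( p = 41 \), and the maximal subgroup \( \Dih_{10} \) of \( A_5 \)
	is deep, since \( \Dih_{10} < \Dih_{20} < \Dih_{40} < A \). This gives~(iii).
\end{proof}

\begin{lemma}\label{OnlyU3}
	If \( T = U_3(q) \), then one of parts {\rm(iv)--(vi)} of Theorem~{\rm\ref{Main}} holds.
\end{lemma}
\begin{proof}
	We begin with an observation. Let \( R \) be a maximal subgroup of \( T \) with a nontrivial Sylow
	\( p \)-subgroup \( D \) such that
	\begin{equation}\label{Small}
		N_R(D) \text{ is maximal in } R, \quad |D| < q^3, \quad |N_R(D):D| < (q^2-1)/d,
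	\end{equation}
	where \( d = (3,q+1) \). Then the class of \( R \) is not \( A \)-invariant. Otherwise \( H(R,D) \)
	would normalize the unique Sylow \( p \)-subgroup \( Q \) of \( T \) containing \( D \), and would
	contradict Lemma~\ref{Parabolic} with \( P = N_A(Q) \).

	For \( q = 3 \) and \( q = 5 \) we use \cite{Atlas}. The maximal subgroup \( \PGL_2(7) \) of
	\( U_3(3).2 \) has a maximal subgroup \( \Dih_{16} \). The latter has index 4 in a Sylow 2-subgroup,
	so it is deep. Hence (iv) holds if \( q = 3 \). Let \( q = 5 \). The three classes of maximal subgroups
	\( M_{10} \) satisfy (\ref{Small}), so 3 divides \( |A:T| \). Then the normalizer \( M \) of a Sylow
	7-subgroup is maximal in \( A \). If \( X \ge T \) has index 3 in \( A \), then \( M \cap X \) is
	\( 7{:}3 \) or \( 7{:}6 \) and lies properly in a subgroup \( A_7 \) or \( S_7 \) of \( X \).
	This contradicts Lemma~\ref{Intersection}.

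	So the list (U1)--(U8) applies. The subgroups of types (U5) and (U6) satisfy (\ref{Small}), since they
	are 2-transitive on their Sylow \( p \)-subgroups and \( |N_R(D):D| \) is at most \( q_0^2-1 \) and
	\( q-1 \), respectively. Thus none of their classes is \( A \)-invariant. If \( d = 1 \), it follows
	that \( p = 2 \) and \( f \) is a power of 2. If \( d = 3 \), then \( p \equiv 2 \pmod 3 \), \( f \) is odd,
	and the number of classes in (U5) is \( (3,r) \). So \( f \) is a power of 3. Moreover, at least one of
	the types (U5) and (U6) occurs, so no conjugate of \( A \) lies in \( \PSigU_3(q) \).
	In both cases \( p \ne 3 \).

	Suppose that \( \ell \) is prime. Take \( R = \ell{:}3 \) and \( D \) of order 3. A preimage in
	\( \SU_3(q) \) of a generator of \( D \) cyclically permutes the three eigenspaces of the torus over
	the algebraic closure. So its characteristic polynomial is \( x^3-1 \), and it is conjugate in
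	\( \GU_3(q) \) to the permutation matrix of a 3-cycle. Hence \( D \) is inverted in \( T \) and is
	centralized by a torus of order \( q^2-1 \) or \( (q+1)^2/3 \). The chain
	\( D < C_T(D) < N_T(D) < T \) contradicts Lemma~\ref{Local}. Thus \( \ell \) is composite.

	Let \( d = 1 \), and suppose that \( q+1 \) is prime. Take \( R \) of type (U3) and \( D \) of order 3.
	Then \( N_R(D) \simeq S_3 \) is irreducible on \( E \), so it is maximal in \( R \). As
	\( q \equiv 1 \pmod 3 \), exactly one of the three points fixed by \( D \) is nonisotropic; call it
	\( w \). Since \( |N_T(D)| = 2(q^2-1) \), the chain \( N_R(D) < N_T(D) < T_w < T \) contradicts
	Lemma~\ref{Local}. This gives~(v).

	Let \( d = 3 \), and suppose that 9 does not divide \( q+1 \). Then \( f = 1 \) and \( p \ge 11 \), and
	there is a single class of subgroups \( R = 3^2{:}Q_8 \) of type (U7). The subgroup \( D = Q_8 \) is
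	maximal in \( R \). The centralizer \( K \) in \( T \) of its involution is of type (U2), and
	\( |Z(K)| = (p+1)/3 \ge 4 \). The chain \( D < DZ(K) < K < T \) contradicts Lemma~\ref{Local}.
	This gives~(vi).
\end{proof}

\begin{lemma}\label{OnlyLn}
	If \( T = L_n(2) \), where \( n \ge 5 \) is prime, then part {\rm(vii)} of
	Theorem~{\rm\ref{Main}} holds.
\end{lemma}
\begin{proof}
	By Lemma~\ref{Graph} we have \( A = T \). Suppose that \( T \) has a proper nonsolvable irreducible
	subgroup. A maximal subgroup \( M \) containing it is almost simple by Lemma~\ref{GLn2}(i).

	We claim that \( M \) has a maximal subgroup \( H \) of even order which is not almost simple.
	Let \( L \) be the socle of \( M \). If \( L \) is alternating of degree at least 7, take the stabilizer
	of a 3-subset. If \( L \) is sporadic or the Tits group, see \cite{Atlas}. If \( L = L_2(t) \) with
	\( t \equiv 3 \pmod 4 \) and \( t \ge 11 \), take the normalizer of \( \Dih_{t+1} \).
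	In all other cases \( L \) is a group of Lie type whose Borel subgroups have even order; here we regard
	\( L_2(7) \) as \( L_3(2) \). Then take a maximal subgroup of \( M \) containing the normalizer of a
	Borel subgroup. It meets \( L \) in a proper parabolic subgroup, and the claim follows.

	By Lemma~\ref{GLn2}(i), \( H \) is reducible. Being 2-maximal, it is maximal in a subspace stabilizer.
	So it contains a transvection by Lemma~\ref{GLn2}(ii). The transvections of \( M \) generate a
	nontrivial normal subgroup of \( M \), which is irreducible. By McLaughlin's theorem \cite{McL}, for
	odd \( n \) the only irreducible subgroup of \( \SL_n(2) \) generated by transvections is
	\( \SL_n(2) \) itself. This is a contradiction.

	Thus all proper irreducible subgroups are solvable, and \( S = (2^n-1){:}n \) is maximal in \( T \).
	If \( 2^n-1 \) is prime, then the group \( \Aut(\F_{2^n}) \) of order \( n \) is maximal in \( S \).
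	It fixes the vector 1 and the complementary hyperplane of elements of trace zero. So it lies properly
	in a Levi subgroup \( \GL_{n-1}(2) \) of a point stabilizer, and it is deep.
	Hence \( 2^n-1 \) is composite.
\end{proof}

Lemmas~\ref{Classical}--\ref{OnlyLn} complete the proof of Theorem~\ref{Main}.

\section{Applications}\label{Applications}

We now deduce the two corollaries stated in the introduction.

\smallskip

\textbf{Proof of Corollary~\ref{Chief}.}
	Let \( T \) be a nonabelian chief factor of a WSM-group \( G \). Then \( G/C_G(T) \) is a primitive
	WSM-group with socle isomorphic to \( T \). It is almost simple by Theorem~\ref{Reduction}.
	So \( T \) is one of the groups (1)--(6) by Theorem~\ref{Main}; the groups of part~(iii) are included
	in~(2). Conversely, the groups (1), (3), (4) and (6) are themselves WSM-groups, and the groups (2) and (5)
	are the socles of the WSM-groups \( \PGL_2(q) \) and \( \PGU_3(q) \).
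	The abelian case is covered by the following proposition. \qed

\begin{proposition}\label{Abelian}
	For every prime \( p \) and every \( n \ge 1 \), some solvable WSM-group has a minimal normal
	subgroup of order \( p^n \).
\end{proposition}
\begin{proof}
	Put \( m = 6n \), \( F = \F_{p^m} \) and \( k = (p^m-1)/(p^n-1) \). Let \( Q \) be the group of upper
	unitriangular matrices of size \( k+1 \) over \( F \), let
	\[ C = \{ \operatorname{diag}(\lambda^k,\dots,\lambda,1) \mid \lambda \in F^* \}, \]
	and let \( G = Q \rtimes C \). The group \( C \) multiplies the upper right entry by the elements
	\( \lambda^k \), which run over \( \F_{p^n}^* \). So the elements of \( Z(Q) \) whose upper right entry
	lies in \( \F_{p^n} \) form a minimal normal subgroup of order \( p^n \).

	Every maximal subgroup of \( G \) contains \( \Phi(Q) \), and \( C \) acts on \( Q/\Phi(Q) \simeq F^k \)
	by scalar multiplication. Hence every primitive quotient of \( G \) has prime order or is isomorphic to
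	\( F \rtimes F^* \). By Theorem~\ref{Reduction}, it suffices to show that no subgroup of prime index in
	\( F^* \) lies in a proper subfield \( \F_{p^e} \). In terms of cyclotomic polynomials,
	\[ |F^*:\F_{p^e}^*| = \prod_{j \mid m,\ j \nmid e} \Phi_j(p). \]
	The index \( j \) takes the value \( m \) and also some prime power value. These values are different,
	since \( 6 \mid m \). All factors exceed 1, so the product is composite, as required.
\end{proof}

\textbf{Proof of Corollary~\ref{Infinite}.}
	By Dirichlet's theorem there are infinitely many primes \( p \equiv 17 \pmod{63} \). For each of them
	\( p \equiv -1 \pmod 9 \), and \( (p^2-p+1)/3 \) is a proper multiple of 7. By Theorem~\ref{Main},
	\( \PGU_3(p) \) is a WSM-group and its socle \( U_3(p) \) is not. \qed

\section{Concluding remarks}\label{Remarks}

The study of 2-maximal subgroups goes back to B.~Huppert \cite{Hup}, who proved that a group is
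supersolvable if all of them are normal. The distinction in Definition~\ref{WSM} is important in
Flavell's bound \cite{Fl} for the number of maximal overgroups of a strictly 2-maximal subgroup.
M.~Konovalova, V.~Monakhov and I.~Sokhor \cite{KMS} showed that the maximal subgroups of a maximal
subgroup \( M \) are strictly 2-maximal when \( M \) is normal, or has index \( p \) in a \( p \)-solvable
group. Burness and Meng \cite{BM} extended this to all subgroups of prime index and to almost all odd
indices. Their treatment of linear groups uses the vanishing of \( H^1 \) in the same way as
Lemma~\ref{GLn2}(ii).

The smallest nonsolvable groups in Theorem~\ref{Main} include \( L_2(17) \) and \( U_3(3) \); we claim no
novelty for these two examples. The first socles in parts (i) and (vi) are \( L_2(2^{11}) \) and
\( U_3(17) \). In part~(ii), the values \( q < 100 \) are 17, 31, 41, 49, 71, 79, 89 and 97.
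Part~(v) holds for \( q = 2^{64} \), since 274177 divides \( q+1 \) and 769 divides \( q^2-q+1 \).

Unlike the other conditions, the last one in part~(vii) is not arithmetic. By Lemma~\ref{GLn2}(i), it says
that \( L_n(2) \) is the only nonabelian simple group with an irreducible module of dimension \( n \) over
\( \F_2 \). It fails for \( n = 11 \) because of \( M_{23} \), and for \( n = 23 \) because of \( L_2(47) \).
For \( n \le 250 \) it can be decided from the tables in \cite{HM,Lu}. We have not determined the set of
all primes \( n \) for which it holds; this is a question about the degrees of 2-modular representations
of simple groups.

\end{document}
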